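\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\prf}{{\em Proof}. }
\newcommand{\qed}{\hspace*{\fill}$\Box$\medskip}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\IR}{{\mathbb R}}
\newcommand{\IZ}{{\mathbb Z}}
\newcommand{\ko}{{\cal O}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\Large\bf Finiteness results for hyperk\"ahler manifolds}
\smallskip
\centerline{\Large\bf with arbitrary second Betti number}
\bigskip\bigskip

The starting point of this note is a theorem of Huybrechts \cite{H}.

\bigskip
{\bf Theorem} --- {\it In each dimension, the group $H^2(M,\IZ)$ and the
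polynomial defined on it by $p_1(M)$ leave only finitely many possibilities
for the deformation type of a compact hyperk\"ahler manifold $M$.}
\bigskip

One expects that the dimension alone suffices. For $b_2\geq5$ this is now
known, by the solution of the SYZ conjecture \cite{EM,OA} and the boundedness
of Lagrangian fibrations \cite{EFGMS}, and a classification has been announced
\cite{EMa}. These results start from an isotropic class in $H^2(M,\IZ)$. For
$b_2=4$ there may be no such class. For $b_2=3$ there is none, and the metric
is rigid up to scaling.

We do not settle these two cases. We prove three finiteness theorems that
include them and in which no topological invariant is fixed. All three come
from a pointwise refinement of the Hitchin--Sawon formula, on which Huybrechts'
proof is based.

Throughout, $(M,g)$ is a compact manifold of dimension $4n$ with holonomy
${\rm Sp}(n)$ and {\it volume one}. Its curvature tensor is $R$, and $C$ denotes
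positive constants that depend only on $n$. Let $\theta_1\geq0$ be the lowest
eigenvalue of the quadratic form $v\mapsto|R(v,\cdot,\cdot,\cdot)|^2$ and put
$$\delta(M,g):=\int_M\frac{\theta_1}{1+|R|^2}.$$
This number is always positive.

\bigskip
{\bf Theorem \ref{A}} --- {\it One has $\diam(M,g)\leq C\delta(M,g)^{-3/2}$.
For every $\varepsilon>0$, only finitely many deformation types of dimension
$4n$ contain a metric with $\delta\geq\varepsilon$.}
\bigskip

The $L^2$-norm of $R$ is bounded in terms of $n$. It turns out to be enough to
control its tail at a single level.

\bigskip
{\bf Theorem \ref{B}} --- {\it There is an $\varepsilon_n>0$ such that, for
$K\geq1$, the inequality $\int_{|R|>K}|R|^2\leq\varepsilon_nK^{2-2n}$ implies
$\diam(M,g)\leq CK^{3n}$. For each $K$, only finitely many deformation types of
dimension $4n$ contain such a metric.}
\bigskip

The third result is algebraic. It is an analogue of the bound of Campana,
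Nadel and Koll\'ar--Miyaoka--Mori for the volume of a Fano manifold of Picard
number one in terms of its rational curves (cf.\ \cite[Ch.\ V]{Ko}).

\bigskip
{\bf Theorem \ref{C}} --- {\it Let $X$ be an irreducible holomorphic symplectic
manifold of dimension $2n$ whose Picard group is generated by an ample line
bundle $L$. If a prime divisor of $X$ is covered by rational curves of
$L$-degree at most $d$, then
$$L^{2n}\leq(2n)!\,\bigl(168\,n^{5/2}d\bigr)^{2n}.$$
For given $n$ and $d$, these manifolds form finitely many deformation types.}
\bigskip

Thus, along an infinite sequence of deformation types the curvature would have
to concentrate. Where it is large, it lives on average in a single quaternionic
direction (Cor.\ \ref{rankone}), so the natural local models are products of a
hyperk\"ahler four-manifold with a flat space. For $b_2=3$ we exclude all models
in which the four-manifold contains a holomorphic sphere, without any
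non-collapsing assumption (Cor.\ \ref{bubble}). We cannot exclude the others,
for instance the Taub--NUT space.


\section{Finiteness for bounded diameter}

We quote the following special case of the finiteness theorem for non-collapsed
K\"ahler manifolds from the recent preprint \cite{NC}.

\begin{theorem}\label{nc}{\bf \cite{NC}} --- Compact Ricci-flat K\"ahler
manifolds of fixed dimension, volume one and bounded diameter have finitely many
diffeomorphism types.
\end{theorem}

By \cite[Thm.\ 2.1]{H}, a compact manifold carries only finitely many
deformation types of irreducible holomorphic symplectic structures. This gives

\begin{corollary}\label{fin}--- For given $n$ and $D$, only finitely many
deformation types contain a metric with $\diam(M,g)\leq D$.\qed
\end{corollary}

Thm.\ \ref{nc} is used only to pass from the diameter estimates in
Thms.\ \ref{A} and \ref{B} to finiteness. The estimates themselves and all of
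Sect.\ \ref{curves} are independent of it.


\section{A local form of the Hitchin--Sawon formula}

Let $I,J,K$ be a triple of parallel complex structures, let $\omega=\omega_I$
and $\sigma=\omega_J+i\omega_K$. Types of forms refer to $I$. We write
$\Delta=-\nabla^*\nabla$ and $|R|^2=\sum R_{abcd}^2$. With respect to an
orthonormal frame, put
$$\Theta(u,v):=\sum_{a,b,c}R(u,e_a,e_b,e_c)R(v,e_a,e_b,e_c),\qquad
\lambda:=\frac1{4n}\int_M|R|^2 .$$
Then $\Theta\geq0$, and its trace is $|R|^2$. Our $|R|^2$ is four times that of
\cite{HS}, so the Hitchin--Sawon formula reads
$\lambda^n=(192\pi^2)^n\int_M\sqrt{\hat A(M)}$. The integral is a positive
rational number with denominator bounded in terms of $n$ \cite[Sect.\ 3]{H}. It
is at most one by a theorem of Jiang \cite{J}. Hence there is a constant
$\lambda_n$ with
\begin{equation}\label{lambda}
0<\lambda_n\leq\lambda\leq192\pi^2.
\end{equation}

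Call a symmetric bilinear form $S$ {\it hermitian} if it is invariant under
$I$, $J$ and $K$. The curvature forms $R(\cdot,\cdot,e_b,e_c)$ are invariant
under $I,J,K$, so $\Theta$ is hermitian. At a point there are complex linear
coordinates in which
$$g=\sum(|dz_i|^2+|dw_i|^2),\quad\sigma=\sum dz_i\wedge dw_i,\quad
S=\sum s_i(|dz_i|^2+|dw_i|^2).$$
We call $s_1\leq\ldots\leq s_n$ the eigenvalues of $S$ and put
$\det S:=\prod s_i$. The trace of $S$ is $4\sum s_i$. The eigenvalues of
$\Theta$ are denoted by $\theta_i$. To $S$ we attach the $(0,2)$-form
$$S^\flat:=S(J\cdot,\cdot)-iS(K\cdot,\cdot)=\sum s_i\,d\bar z_i\wedge d\bar w_i .$$
For a symmetric form $h$, let $h_{\mathbb H}$ be its average over $1,I,J,K$. The
quaternionic Hessian of a function is $H\varphi:=(\nabla^2\varphi)_{\mathbb H}$,
and its trace is $\Delta\varphi$. This dictionary is the one used by Alesker and
Verbitsky \cite{AV}. Up to a constant, $\Theta^\flat$ is the form that Rozansky
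and Witten \cite{RW} attach to the theta graph.

\begin{lemma}\label{hess}--- Let $Z$ be a compact hyperk\"ahler manifold of
dimension $4m$, possibly reducible, and let $\varphi\in C^\infty(Z)$. Then
$(H\varphi)^\flat$ is $\bar\partial$-exact,
$\dv H\varphi=\frac14d\Delta\varphi$, and $\Delta H\varphi=H\Delta\varphi$.
For every $c\in\IR$,
\begin{equation}\label{ma}
\int_Z\det(cg+H\varphi)=c^m\vol(Z).
\end{equation}
\end{lemma}

\prf Let $h=\nabla^2\varphi$ and $\beta=d(d\varphi\circ J)$, so that
$\beta(u,v)=h(u,Jv)-h(Ju,v)$. Then
$\beta(u,v)-\beta(Iu,Iv)=-4H\varphi(Ju,v)$. Hence $(H\varphi)^\flat$ is a constant
multiple of $\beta^{0,2}$, which is $\bar\partial$-exact.

The Hodge Laplacian commutes with $\varphi\mapsto\beta^{0,2}$. On $(0,2)$-forms
of a Ricci-flat K\"ahler manifold it equals $\nabla^*\nabla$. Thus
$\Delta H=H\Delta$.

Ricci-flatness also gives $\dv h=d\Delta\varphi$. The divergence of
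$h(I\cdot,I\cdot)$ is $\sum_a\nabla^3\varphi(e_a,Ie_a,I\cdot)$, and this vanishes
because $\sum_aR(e_a,Ie_a)=0$. The same holds for $J$ and $K$.

Finally, apply Stokes' theorem to
$(c\bar\sigma+(H\varphi)^\flat)^m\sigma^m=\det(cg+H\varphi)\,\bar\sigma^m\sigma^m$.\qed

\begin{proposition}\label{pot}--- Let $f$ solve $\Delta f=|R|^2-4n\lambda$. Then
$$\Theta=\lambda g+Hf .$$
\end{proposition}

\prf Let $\rho=g(A\cdot,\cdot)$ be a real two-form invariant under $I,J,K$. In
suitable coordinates as above,
\begin{equation}\label{asd}
\rho=\tfrac i2\sum a_j(dz_j\wedge d\bar z_j-dw_j\wedge d\bar w_j).
\end{equation}
The contraction of $\rho\wedge\rho$ with the bivector $\sigma^{-1}$ is therefore
a universal non-zero multiple of
$\sum a_j^2\,d\bar z_j\wedge d\bar w_j=g(A\cdot,A\cdot)^\flat$.

Apply this to the forms $R(\cdot,\cdot,e_b,e_c)$ and sum over $b,c$. It follows
that $\Theta^\flat$ is a multiple of the contraction of the closed $(2,2)$-form
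${\rm tr}(R\wedge R)$ with the holomorphic bivector $\sigma^{-1}$. Hence
$\bar\partial\Theta^\flat=0$. Since $\dv R=0$, the second Bianchi identity gives
$$(\dv\Theta)_j=\sum R_{iabc}\nabla_iR_{jabc}=\tfrac14\nabla_j|R|^2.$$

By Lemma \ref{hess}, the tensor $S=\Theta-\lambda g-Hf$ is divergence free and
$S^\flat$ is $\bar\partial$-closed. So $S^\flat$ is a harmonic $(0,2)$-form, hence
a constant multiple of $\bar\sigma=g^\flat$. As the trace of $S$ is zero,
$S=0$.\qed

Together with (\ref{ma}) this yields
$\int_M\prod(c+\theta_i)=(c+\lambda)^n$ for all $c$. In particular
$\int_M\det\Theta=\lambda^n$, so $\delta(M,g)>0$.

\begin{corollary}\label{rankone}--- If $n\geq2$, then
$\int_{|R|>K}(\theta_1+\ldots+\theta_{n-1})\leq CK^{-2}$ for all $K>0$.
\end{corollary}

\prf One has $|R|^2\leq4n\theta_n$ and
$\int_M\sum_{i<j}\theta_i\theta_j=\binom n2\lambda^2$.\qed


\section{Finiteness for non-degenerate curvature}

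A long Ricci-flat manifold carries an almost parallel vector field on most of
its volume, as in the almost splitting theorem of Cheeger and Colding
\cite{CC}. The $L^2$-bound (\ref{lambda}) allows us to deduce that this field is
almost annihilated by the curvature.

\begin{theorem}\label{A}--- One has $\diam(M,g)\leq C\delta(M,g)^{-3/2}$. For
every $\varepsilon>0$, only finitely many deformation types of dimension $4n$
contain a metric with $\delta\geq\varepsilon$.
\end{theorem}

\prf Let $D=\diam(M,g)$. Since $\delta\leq1$, we may assume $D\geq1$. Every point
of $M$ is at distance at least $D/2$ from one of two points that realize the
diameter. By Cor.\ \ref{fin} it thus suffices to show, for the distance $r$ from
an arbitrary point, that
\begin{equation}\label{goal}
\int_{r\geq D/2}\chi\theta_1\leq CD^{-2/3},\qquad\chi:=(1+|R|^2)^{-1}.
\end{equation}

Put $b=r^2/D$ for $r\leq D/2$ and $b=r-D/4$ for $r\geq D/2$. Then $b$ is
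$1$-Lipschitz, and Laplace comparison gives $\Delta b\leq8n/D$ as distributions.
The measure $\Delta b$ has integral zero, so its total variation is at most
$16n/D$. Let $u=e^{t\Delta}b$. As the Ricci curvature vanishes, $|\nabla u|\leq1$
and $|b-e^{2t\Delta}b|\leq4\sqrt{nt}$. Hence
$$E:=\int_M\langle\nabla b,\nabla(b-e^{2t\Delta}b)\rangle\leq C\sqrt t/D .$$
Let $b_j$ be the coefficients of $b$ in an orthonormal basis of eigenfunctions of
$-\Delta$, with eigenvalues $\mu_j$. Then $E=\sum\mu_j(1-e^{-2t\mu_j})b_j^2$.
Comparing term by term and using Bochner's formula, we get
$$\|\nabla(b-u)\|_2^2\leq E,\qquad\|\nabla^2u\|_2^2=\|\Delta u\|_2^2\leq E/2t .$$
Choose $t=D^{2/3}$ and write $h=\nabla^2u$. Then
\begin{equation}\label{split}
\|\nabla(b-u)\|_2^2\leq CD^{-2/3},\qquad\|h\|_2\leq CD^{-2/3}.
\end{equation}

Next we estimate $\nabla\chi$. Let $y=(1+|R|^2)^{1/2}$. The Bochner inequality
$\Delta|R|^2\geq2|\nabla R|^2-C|R|^3$ implies $\Delta y\geq-C|R|^2$. Multiply by
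$1-1/y$, which takes values in $[0,1]$, and integrate. This gives
$\int_M|\nabla y|^2/y^2\leq C\int_M|R|^2\leq C$. Since
$|R|\,|\nabla\chi|\leq2|\nabla y|/y$, we obtain
\begin{equation}\label{chi}
\int_M|R|^2|\nabla\chi|^2\leq C.
\end{equation}

Let $B=R(\nabla u,\cdot,\cdot,\cdot)$, so that $|B|^2=\Theta(\nabla u,\nabla u)$. The
Ricci identity says $B_{jkl}=\pm(\nabla_kh_{jl}-\nabla_lh_{jk})$. From $\dv R=0$
we get $\sum_k\nabla_kB_{jkl}=\sum_{i,k}R_{ijkl}h_{ik}$. One integration by parts
therefore yields
$$\int_M\chi|B|^2\leq C\int_M|\nabla\chi|\,|R|\,|h|+C\int_M\chi|R|\,|h|^2
\leq CD^{-2/3},$$
where we used (\ref{split}), (\ref{chi}) and $\chi|R|\leq1$.

Almost everywhere on $\{r\geq D/2\}$ one has $|\nabla b|=1$, and so
$$\theta_1\leq\Theta(\nabla b,\nabla b)\leq2|B|^2+2|R|^2|\nabla(b-u)|^2.$$
Multiplying by $\chi$ and integrating proves (\ref{goal}).\qed

{\bf Remark} --- Since $\delta$ is positive, the criterion is also necessary.
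Finiteness in dimension $4n$ is equivalent to the existence of an
$\varepsilon>0$ such that every deformation type contains a metric with
$\delta\geq\varepsilon$.


\section{Finiteness for small curvature tails}

The identity $\int_M\det\Theta=\lambda^n$ does not bound $\delta$ from below,
because the integral may come from points of very large curvature. We therefore
replace $\Theta$ by a bounded semi-positive tensor in the same class which agrees
with $\Theta$ outside a small set.

\begin{proposition}\label{trunc}--- If $K^2>2n\lambda$, then
$$\lambda^n\leq\int_{|R|^2\leq2K^2}\det\Theta\;+\;
\frac{K^{2n-2}}{(2n)^n}\int_{|R|>K}|R|^2 .$$
\end{proposition}

\prf For $0<\eta\leq1$ consider the penalized obstacle problem
$$|R|^2+\Delta w=F(w),\qquad F(x):=2K^2(1-e^{-x/\eta}).$$
The zero function is a subsolution. Since $2K^2>4n\lambda$, the function $c-f$ is
a positive supersolution for a large constant $c$ independent of $\eta$. Hence
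there is a smooth solution $w_\eta$ with $0\leq w_\eta\leq c-f$. Put
$$\Theta_\eta:=\Theta+Hw_\eta=\lambda g+H(f+w_\eta).$$
Its trace is $F(w_\eta)$, which lies in $[0,2K^2]$.

We claim that $\Theta_\eta\geq0$. Since $F'>0$, $F''<0$ and $\Theta\geq0$, Lemma
\ref{hess} gives
$$\Delta\Theta_\eta=H(F(w_\eta))
=F'\cdot(\Theta_\eta-\Theta)+F''\cdot(dw_\eta\otimes dw_\eta)_{\mathbb H}
\leq F'\cdot\Theta_\eta .$$
At a unit vector $v$ which minimizes $\Theta_\eta(v,v)$ one has
$(\Delta\Theta_\eta)(v,v)\geq0$. The minimum is therefore non-negative.

Both $w_\eta$ and $\Delta w_\eta$ are bounded independently of $\eta$. So along a
sequence $\eta\to0$ the functions $w_\eta$ converge to some $w\geq0$, uniformly
and weakly in $W^{2,p}$ for all $p<\infty$. The tensor $\Theta_0=\Theta+Hw$ is
semi-positive, with trace at most $2K^2$. In particular
$\det\Theta_0\leq(K^2/2n)^n$. Approximating $w$ by smooth functions in $W^{2,n}$
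shows that (\ref{ma}) still applies, so $\int_M\det\Theta_0=\lambda^n$.

Let $U=\{w>0\}$. Almost everywhere outside $U$ one has $\nabla^2w=0$, hence
$\Theta_0=\Theta$ and $|R|^2\leq2K^2$. On $U$ the equation becomes
$|R|^2+\Delta w=2K^2$ in the limit. As $\int_U\Delta w=\int_M\Delta w=0$,
$$2K^2\vol(U)=\int_U|R|^2\leq K^2\vol(U)+\int_{|R|>K}|R|^2 .$$
Thus $\vol(U)\leq K^{-2}\int_{|R|>K}|R|^2$. Now split $\int_M\det\Theta_0$ into the
integrals over $U$ and over its complement.\qed

\begin{theorem}\label{B}--- There is an $\varepsilon_n>0$ such that, for
$K\geq1$, the inequality $\int_{|R|>K}|R|^2\leq\varepsilon_nK^{2-2n}$ implies
$\diam(M,g)\leq CK^{3n}$. For each $K$, only finitely many deformation types of
dimension $4n$ contain such a metric.
\end{theorem}

\prf Take $\varepsilon_n=\min\{n\lambda_n,\frac12(2n\lambda_n)^n\}$. Then
$4n\lambda=\int_M|R|^2\leq K^2+n\lambda$, so Prop.\ \ref{trunc} applies. It gives
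$$\tfrac12\lambda_n^n\leq\int_{|R|^2\leq2K^2}\det\Theta
\leq CK^{2n-2}\int_{|R|^2\leq2K^2}\theta_1\leq CK^{2n}\delta(M,g).$$
Conclude by Thm.\ \ref{A}.\qed


\section{Finiteness for fixed degree of a ruling}\label{curves}

We say that a prime divisor is covered by a set of curves if its general point
lies on one of them.

\begin{theorem}\label{C}--- Let $X$ be an irreducible holomorphic symplectic
manifold of dimension $2n$ whose Picard group is generated by an ample line
bundle $L$. If a prime divisor $Y\subset X$ is covered by rational curves of
$L$-degree at most $d$, then $L^{2n}\leq(2n)!\,(168\,n^{5/2}d)^{2n}$. For given
$n$ and $d$, these manifolds form finitely many deformation types.
\end{theorem}

We first bound the positivity of the tangent bundle for a generic complex
structure on $M$, and then let the complex structure tend to that of $X$. Twisted
cotangent bundles of very general hyperk\"ahler manifolds were studied by means of
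the Demailly--P\u{a}un theorem by Anella and H\"oring \cite{AH}.
Prop.\ \ref{pot} provides a twist that depends only on $n$ and works on all
subvarieties at once.

Let $p:P\to(M,I)$ be the bundle of lines in the holomorphic tangent bundle $T$,
and let $\gamma$ be the first Chern form of $\ko_P(1)$ defined by $g$. We put
$dd^c=\frac i{2\pi}\partial\bar\partial$ and denote local potentials of $\omega$
by $\phi$.

\begin{lemma}\label{par}--- For all but countably many $I\in S^2$ the following
holds. Let $W\subset P$ be an irreducible subvariety and let $\nu:Z\to M$ be the
normalization of $p(W)$. Then $Z$ is a compact hyperk\"ahler manifold and $\nu$ is a
totally geodesic immersion compatible with $I,J,K$. The component
$W'\subset\nu^*P$ of the preimage of $W$ that dominates $Z$ is invariant under
parallel transport.
\end{lemma}

\prf By results of Verbitsky \cite{V1,V2}, for $I$ outside a countable set all
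subvarieties of $(M,I)$ are trianalytic, and their normalizations are as stated.

Let $\dim_\IR Z=4m>0$ and $c\in H^2(Z,\IZ)$. The function
$I'\mapsto\int_Zc\cdot\nu^*\omega_{I'}^{2m-1}$ on $S^2$ is the restriction of a
linear form on $\IR^3$. If $c$ is of type $(1,1)$ for $I$, this form vanishes at
$J$ and $K$. So either it is zero or it determines $I$ up to sign. It depends only
on $c$, the oriented manifold $Z$ and the homotopy class of $\nu$, and there are
countably many such data. After removing countably many further $I$, all line
bundles on all $Z$ thus have degree zero.

The forms of degree $k$ vanishing on $W'$ define a saturated subsheaf of
$S^k\nu^*T^*$. It has degree zero, and $S^k\nu^*T^*$ is Hermite--Einstein of degree
zero. Hence it is a parallel subbundle \cite[V.8]{Kob}. This holds for all $k$, so
$W'$ is parallel.\qed

\begin{proposition}\label{griff}--- Let $I$ be as in Lemma \ref{par} and let
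$t\geq(2n+1)\sqrt{48n}$. Then $T$ has a smooth hermitian metric $h$ such that
$\log h(v,v)+t\phi$ is plurisubharmonic on the total space of $T$.
\end{proposition}

\prf We show that the class of $\gamma+sp^*\omega$ is K\"ahler for
$s\geq\sqrt{48n}$. This is clear for $s\gg0$. By Demailly and P\u{a}un \cite{DP},
the K\"ahler cone is a connected component of the set of classes with positive top
self-intersection on all subvarieties. So it is enough to check positivity on each
$W$ for all $s\geq\sqrt{48n}$.

The connection splits $\gamma$ into the Fubini--Study form of the fibres and a
horizontal form. At the line spanned by a real unit vector $v$, the latter is
$$\rho_v=\pm\tfrac1{2\pi}R(\cdot,\cdot,v,Iv).$$
Write $\nu^*\rho_v=g(A\cdot,\cdot)$ on $Z$. This form is invariant under $I,J,K$, and
$g(A\cdot,A\cdot)\leq\nu^*\Theta/8\pi^2$. In the normal form (\ref{asd}) one finds
$$\frac{\nu^*(s\omega+\rho_v)^{2m}}{\nu^*\omega^{2m}}=\prod_{j=1}^m(s^2-a_j^2)
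\geq2s^{2m}-\prod_{j=1}^m(s^2+a_j^2)
\geq2s^{2m}-\det\Bigl(s^2g+\frac{\nu^*\Theta}{8\pi^2}\Bigr).$$
As $\nu$ is totally geodesic, Prop.\ \ref{pot} gives
$\nu^*\Theta=\lambda g+H(\nu^*f)$ on $Z$. By (\ref{ma}) and (\ref{lambda}), the mean
value over $Z$ of the right hand side is
$$2s^{2m}-(s^2+\lambda/8\pi^2)^m\geq s^{2m}\bigl(2-(1+\tfrac1{2n})^n\bigr)>0 .$$
Since $W'$ is parallel, its tangent space at a smooth point is the sum of its
vertical part and the horizontal lift of $T_Z$, and all its fibres have the same
degree. Integrating first over these fibres, we obtain
$\int_W(\gamma+sp^*\omega)^{\dim W}>0$.

Now take $s=t/(2n+1)$ and a metric on $\ko_P(1)$ whose curvature exceeds
$-sp^*\omega$. Locally over $M$, its $(2n+1)$-st power multiplied by $e^{-t\phi}$
has positive curvature. By Berndtsson's theorem \cite[Thm.\ 1.2]{Be}, the induced
$L^2$-metric on $p_*(K_{P/M}\otimes\ko_P(2n+1))\cong T^*$ is semi-positive. It has
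the form $h^*e^{-t\phi}$ for a globally defined metric $h^*$. Let $h$ be the dual of
$h^*$.\qed

{\it Proof of Thm.\ \ref{C}.} Write $X=(M,I)$, where $g$ is the Ricci-flat metric
of volume one with $c_1(L)=N[\omega]$ for some $N>0$. Then $L^{2n}=(2n)!\,N^{2n}$.
Fix $t$ such that $t[\omega]$ is rational and
$$(2n+1)\sqrt{48n}\leq t\leq21n^{3/2}.$$
We shall prove $N\leq8ntd$. This gives the inequality, and finiteness then follows
from the theorem of Koll\'ar and Matsusaka \cite{KM}. We may assume $N>td$.

\medskip
{\it Step 1. A limit metric.} Choose complex structures $I_j\to I$ as in Lemma
\ref{par}, with metrics $h_j$ as in Prop.\ \ref{griff}. Scale $h_j$ so that the
function $u_j=\log(h_j(v,v)/|v|^2)$ on the projective tangent bundle has maximum
zero.

Use finitely many relative holomorphic charts of the twistor family and
holomorphic frames of its relative tangent bundle. In these charts the $u_j$
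become plurisubharmonic after adding smooth functions which converge smoothly. As
$P$ is compact and connected, the compactness theorem for plurisubharmonic
functions applies. A subsequence converges in $L^1$ and almost everywhere to a
function $u\not\equiv-\infty$ on $P$ with
$$\gamma+tp^*\omega+dd^cu\geq0 .$$
Consequently, for almost every $x\in X$ the forms $h_j(x)$ converge to a hermitian
form $h_x\neq0$ with $0\leq h_x\leq g$, and $u=\log(h_x(v,v)/|v|^2)$ on the fibre
$P_x$. In the rest of the proof $\det$ denotes the complex determinant.

\medskip
{\it Step 2. Suppose that $h_x$ is degenerate for almost every $x$.} Let
$W\subset P$ be the analytic set on which $e^{-2nu}$ is not locally integrable. For
almost every $x$, the set $W\cap P_x$ is the non-integrability locus of the
restriction of $e^{-2nu}$ to $P_x$. One inclusion is Fubini's theorem and the other
is the Ohsawa--Takegoshi theorem. This locus is $\IP(\ker h_x)$.

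So the general fibre of $W\to X$ is a proper non-empty linear subspace. The kernels
of the $h_x$ thus agree almost everywhere with a saturated subsheaf $F\subset T$,
and the quotient $Q=T/F$ has rank $r$ with $0<r<2n$.

Where $F$ is a subbundle, $he^{t\phi}$ descends to a singular metric on $Q$. It is
non-degenerate almost everywhere, and its logarithm is plurisubharmonic on the
total space. The logarithm of its determinant is then plurisubharmonic too, as one
sees by convolution (cf.\ \cite{Ra}). This function extends across sets of
codimension two. Hence $rt[\omega]-c_1(Q)$ is pseudo-effective.

The bundle $T$ is stable of degree zero, because its holonomy representation is
irreducible. So $\det Q$ is a positive power of $L$, and $N\leq rt\leq2nt$.

\medskip
{\it Step 3. Suppose that $h_x$ is non-degenerate on a set of positive measure.} The
functions $\log(\det h_j/\det g)$ are non-positive and, as $g$ is Ricci-flat,
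$2nt\omega_{I_j}$-plurisubharmonic. They do not tend to $-\infty$. So they converge to
a $2nt\omega$-plurisubharmonic function $\psi$. Since $h_x\leq g$, we have
$u\geq\psi\circ p$.

Let $\kappa$ be the generic Lelong number of $\psi$ along $Y$, normalized so that
$\log|z|^2$ has Lelong number one. By Siu's decomposition, $2nt[\omega]-\kappa[Y]$ is
pseudo-effective. Therefore
\begin{equation}\label{lelong}
\kappa N\leq2nt .
\end{equation}
It remains to show that $\kappa\geq1/4$.

Choose a general $x\in Y$ at which the Lelong number of $\psi$ is $\kappa$. Let
$c:\IP^1\to X$ be the normalization of a rational curve through $x$ of degree at
most $d$. Then $t\int c^*\omega\leq td/N<1$. Let $\ko(a)$ be a summand of $c^*T$ of
maximal degree. The differential of $c$ shows that $a\geq2$. Since $T\cong T^*$, all
summands have degree at least $-a$.

The subbundle $\ko(a)$ defines a lift $\tilde c:\IP^1\to P$, on which the class
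$\alpha=[\gamma+tp^*\omega]$ has degree
$$\alpha\cdot\tilde c<1-a\leq-a/2 .$$
The bundle $\tilde c^*T_P$ is an extension of $c^*T$ by $(c^*T/\ko(a))\otimes\ko(-a)$.
So all summands of $\tilde c^*\Omega_P$ have degree at most $2a$.

Let $y$ be a point of the lifted curve over $x$. The Lelong number of $u$ at $y$ is
at most $\kappa$. Let ${\cal J}(ku)$ be the ideal of germs that are square integrable
with weight $e^{-ku}$. We use two standard facts \cite{De}. First, there is an ample
line bundle $A$ on $P$ such that $\ko(k\alpha)\otimes A\otimes{\cal J}(ku)$ is globally
generated for all sufficiently divisible $k$. Second, ${\cal J}(ku)$ has order at most
$k\kappa$ at $y$.

Hence $\ko(k\alpha)\otimes A$ has a section whose generic order of vanishing along the
lifted curve is some $e\leq k\kappa$. Its leading term is a non-zero section of
$\tilde c^*(S^e\Omega_P\otimes\ko(k\alpha)\otimes A)$, so
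$$0\leq2ak\kappa+k\,\alpha\cdot\tilde c+A\cdot\tilde c .$$
Dividing by $k$ and letting $k\to\infty$ gives $\kappa\geq1/4$. By (\ref{lelong}),
$N\leq8nt$.\qed

The inequality $N\leq8ntd$ says that the curves covering $Y$ cannot all have
$\omega$-area less than $1/(168n^{5/2})$. A family of small rational curves can be
detected in an arbitrarily small part of $M$. So a purely local condition on the
metric forces the existence of a deformation.

\begin{corollary}\label{bubble}--- Let $S$ be a hyperk\"ahler four-manifold containing
an immersed sphere that is holomorphic for one of its complex structures, and let $B$
be a ball in ${\mathbb H}^{n-1}$. Let $(M_j,g_j)$ be compact manifolds with holonomy
${\rm Sp}(n)$ and volume one. Suppose that there are numbers $r_j\to0$ and local
diffeomorphisms $\Phi_j:S\times B\to M_j$ such that the pull-backs of the three
K\"ahler forms of $r_j^{-2}g_j$ converge smoothly on compact sets to those of
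$S\times B$. Then $b_2(M_j)\geq4$ for all large $j$.
\end{corollary}

\prf The normal bundle of the sphere in the twistor space of $S$ is an extension of
$\ko$ by $\ko(-2)$. The period of the holomorphic symplectic form over the sphere
vanishes only to first order in the twistor parameter. So the extension does not
split, and the normal bundle is $\ko(-1)^2$.

Each $b\in B$ thus gives a rational curve in the twistor space of $S\times B$ with
normal bundle $\ko(-1)^2\oplus\ko^{2n-2}$, and this bundle has no $H^1$. After
shrinking $B$, the implicit function theorem shows that for large $j$ the family
persists, as a $C^1$-close family of holomorphic spheres in the twistor space of
$M_j$.

These spheres have degree zero over the twistor line, so each lies in a fibre. The
fibre is determined by the periods of the three K\"ahler forms, so it is the same for
all $b$. We obtain a complex structure on $M_j$ and rational curves of $g_j$-area
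$O(r_j^2)$ which fill a set of real dimension $4n-2$.

Suppose that $b_2(M_j)=3$. Then $h^{1,1}=1$, and the class of a curve is dual, under
the Beauville--Bogomolov form, to a non-zero rational class of type $(1,1)$. So the
complex manifold is projective with $\Pic\cong\IZ$. The union of its rational curves
of bounded area is constructible, so those of area $O(r_j^2)$ cover a prime divisor.
For large $j$ this contradicts Thm.\ \ref{C}.\qed

The corollary applies, for example, if $S$ is a non-flat ALE space or a multi-Taub--NUT
space with at least two centres. No bound on the diameters of the $M_j$ is needed.

{\footnotesize
\begin{thebibliography}{99}
\bibitem{AV} S.\ Alesker, M.\ Verbitsky, {\em Plurisubharmonic functions on
hypercomplex manifolds and HKT-geometry.} J.\ Geom.\ Anal.\ 16 (2006).
\bibitem{AH} F.\ Anella, A.\ H\"oring, {\em Twisted cotangent bundles of
hyperk\"ahler manifolds.} J.\ \'Ec.\ polytech.\ Math.\ 8 (2021).
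\bibitem{Be} B.\ Berndtsson, {\em Curvature of vector bundles associated to
holomorphic fibrations.} Ann.\ of Math.\ 169 (2009).
\bibitem{CC} J.\ Cheeger, T.\ Colding, {\em Lower bounds on Ricci curvature and the
almost rigidity of warped products.} Ann.\ of Math.\ 144 (1996).
\bibitem{De} J.-P.\ Demailly, {\em Analytic methods in algebraic geometry.}
International Press (2012).
\bibitem{DP} J.-P.\ Demailly, M.\ P\u{a}un, {\em Numerical characterization of the
K\"ahler cone of a compact K\"ahler manifold.} Ann.\ of Math.\ 159 (2004).
\bibitem{EFGMS} P.\ Engel, S.\ Filipazzi, F.\ Greer, M.\ Mauri, R.\ Svaldi,
{\em Boundedness of some fibered K-trivial varieties.} arXiv:2507.00973.
\bibitem{EMa} P.\ Engel, L.\ Marquand, {\em Classification of hyperk\"ahler
manifolds.} In: Report on the first Jane Street Math+AI Workshop, arXiv:2612.50916.
\bibitem{EM} P.\ Engel, M.\ Mauri, {\em Hyperk\"ahler SYZ conjecture.}
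arXiv:2610.12277.
\bibitem{HS} N.\ Hitchin, J.\ Sawon, {\em Curvature and characteristic numbers of
hyperk\"ahler manifolds.} Duke Math.\ J.\ 106 (2001).
\bibitem{NC} {\em Holomorphic functions, limits and deformation finiteness for
noncollapsed K\"ahler manifolds.} Preprint, arXiv:2612.26793.
\bibitem{H} D.\ Huybrechts, {\em Finiteness results for compact hyperk\"ahler
manifolds.} J.\ reine angew.\ Math.\ 558 (2003).
\bibitem{J} C.\ Jiang, {\em Positivity of Riemann--Roch polynomials and Todd classes
of hyperk\"ahler manifolds.} J.\ Algebraic Geom.\ 32 (2023).
\bibitem{Kob} S.\ Kobayashi, {\em Differential geometry of complex vector bundles.}
Princeton University Press (1987).
\bibitem{Ko} J.\ Koll\'ar, {\em Rational curves on algebraic varieties.} Springer (1996).
\bibitem{KM} J.\ Koll\'ar, T.\ Matsusaka, {\em Riemann--Roch type inequalities.}
Amer.\ J.\ Math.\ 105 (1983).
\bibitem{OA} OpenAI, {\em The strong hyperk\"ahler SYZ conjecture.} Preprint (2026).
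\bibitem{Ra} H.\ Raufi, {\em Singular hermitian metrics on holomorphic vector bundles.}
Ark.\ Mat.\ 53 (2015).
\bibitem{RW} L.\ Rozansky, E.\ Witten, {\em Hyper-K\"ahler geometry and invariants of
three-manifolds.} Selecta Math.\ 3 (1997).
\bibitem{V1} M.\ Verbitsky, {\em Tri-analytic subvarieties of hyperk\"ahler manifolds.}
Geom.\ Funct.\ Anal.\ 5 (1995).
\bibitem{V2} M.\ Verbitsky, {\em Hypercomplex varieties.} Comm.\ Anal.\ Geom.\ 7 (1999).
\end{thebibliography}}

\end{document}
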